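\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-1}
\def \un{{\bf{\hat n}}}
\def \uk{{\bf{\hat k}}}
\def \us{{\bf{\hat s}}}
\def \E{{\rm E}}
\def \A{{\cal A}}

\begin{document}

\title{Pulsar Timing Array Sensitivities to the Six Gravitational Wave Polarizations:\\ a $1/N$ Law for Scalar-Longitudinal Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the mean square over the sky, pulsar timing responds much more strongly to scalar-longitudinal and vector gravitational waves than to the tensor waves of general relativity. That average is driven by sources lying almost behind a pulsar, and it does not tell how well the polarization of a typical source can be measured. We derive the distribution over the sky of the sensitivities of an array of $N$ pulsars to all six polarizations. For an isotropic array with $1\ll N\ll fL$, where $f$ is the wave frequency and $L$ the pulsar distance, the scalar-longitudinal sensitivity is half-normal with mean $2/\sum_a\sigma_a^{-1}$, where $\sigma_a$ are the noise levels. It thus improves as $1/N$ rather than as the customary $1/\sqrt N$. The vector sensitivity improves as $1/\sqrt{N\ln N}$, and both laws survive a simultaneous fit of the six amplitudes. We prove that, to leading order, no placement of the pulsars can improve the longitudinal sensitivity by more than a factor $1.7$, or the other five at all. A search that uses neither the pulsar distances nor the source direction loses a factor $\sqrt{2\ln N}$, and no all-sky search loses less. At $10^{-7}$ Hz and $1$ kpc, for example, $1000$ pulsars are about $27$ times more sensitive to longitudinal than to tensor waves, while the mean-square factor of nearly $300$ cannot hold over half of the sky with fewer than $6000$ pulsars.
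\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A gravitational wave (GW) that crosses the line of sight to a pulsar modulates the rate at which its pulses reach the Earth. Arrays of millisecond pulsars have now produced evidence for a nano-Hertz background \cite{NG15}, and individual sources are their next target. Such a source would offer a direct test of general relativity, which allows only two of the six polarizations admitted by a general metric theory \cite{Eardley}.

The response of a pulsar to waves with longitudinal components is amplified when the wave travels alongside the radio pulses \cite{Lee2008}. Alves and Tinto \cite{AT} turned this effect into sensitivity curves for a single pulsar by averaging its squared response over the sky. They found an advantage of about $300$ for scalar-longitudinal over tensor waves at $10^{-7}$ Hz and $1$ kpc, and inferred a correspondingly precise test of the theory. Sky-averaged responses have since been obtained analytically \cite{Chamberlin,Gair,Hu}, used to constrain stochastic backgrounds \cite{Cornish}, and extended to any propagation speed, most recently by Zhou and Li \cite{Zhou}.

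Individual sources have been studied with parameter-estimation forecasts \cite{Niu}, Bayesian simulations \cite{OBeirne}, null streams \cite{Liang} and cross-correlations \cite{Zheng}. The work closest to ours is that of O'Beirne {\it et al.} \cite{OBeirne}. They observed that the pulsars near the source dominate the longitudinal signal-to-noise ratio (SNR), so that the limits vary strongly across the sky. To our knowledge the law of this variation, its dependence on the number $N$ of pulsars, and the best sensitivity that an array can reach have not been derived. An average of the squared response cannot supply them, since it gives the familiar $1/\sqrt N$ scaling \cite{Cutler} for every polarization.

Here we solve this problem for sinusoidal waves. We obtain one formula for the longitudinal sensitivity that holds for every ratio of $N$ to $fL$, and it reduces to the enhancement of Ref.~\cite{AT} when $N\gg fL$. We also treat the joint measurement of the six amplitudes, which was left open there. Three tools come from other fields. Stable laws for sums over randomly placed points go back to Holtsmark \cite{Holtsmark}, and the one we meet describes interference in planar radio networks \cite{Sousa,Haenggi}. Our bounds for arbitrary arrays follow the approach used for sums of dependent variables with given marginals \cite{Embrechts,Wang}. Scan statistics and truncated likelihood ratios are standard in detection theory \cite{Ingster,Arias}.

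The plan of the paper is the following. Section \ref{sec:resp} gives the response of the array. In Sec.~\ref{sec:sens} we derive the six sensitivities of an isotropic array and apply them to tests of general relativity. In Sec.~\ref{sec:limits} we bound the sensitivities of every array, and in Sec.~\ref{sec:blind} we give an optimal search for the case of unknown pulsar distances and source direction. Our conclusions are in Sec.~\ref{sec:concl}.

The speed of light is set to one. The symbols $c$ and $C$ denote positive constants, which may change from line to line.

\section{The Pulsar Timing Array Response}
\label{sec:resp}

Let a plane wave of frequency $f$ travel along $\uk$ from a source in the direction $\us=-\uk$, and let $({\bf e}_1,{\bf e}_2,\uk)$ be an orthonormal triad. The metric perturbation is purely spatial,
\begin{equation}
h_{ij}={\rm Re}\sum_{r=1}^6 H_r\,\epsilon^{(r)}_{ij}\,e^{2\pi i f(t-\mu\,\uk\cdot{\bf r})}\ .
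\end{equation}
Here $\mu=1$ for a massless graviton, and $\mu=(1-f_g^2/f^2)^{1/2}$ for a graviton of Compton frequency $f_g<f$. We number and normalize the polarizations as in Ref.~\cite{AT}. The scalar-longitudinal one is $\epsilon^{(1)}=\uk\uk$, the vector ones are $\epsilon^{(2,3)}={\bf e}_{1,2}\uk+\uk{\bf e}_{1,2}$, the tensor ones are $\epsilon^{(4)}={\bf e}_1{\bf e}_1-{\bf e}_2{\bf e}_2$ and $\epsilon^{(5)}={\bf e}_1{\bf e}_2+{\bf e}_2{\bf e}_1$, and the scalar-transverse one is $\epsilon^{(6)}={\bf e}_1{\bf e}_1+{\bf e}_2{\bf e}_2$.

Pulsar $a$ is located at $L_a\un_a$, at an angle $\theta_a$ from the source and at azimuth $\phi_a$ around $\uk$. We define
\begin{equation}
u_a=\sin^2\frac{\theta_a}{2}\ ,\qquad x_a=2\pi fL_a\ ,\qquad \nu=\frac{1-\mu}{2}\ ,\qquad w_a=\nu+\mu u_a\ .
\end{equation}
Note that $u_a$ is the fraction of the sky that lies closer to the source than the pulsar does. The relative frequency shift of the pulses has complex amplitude $\sum_r R_{ar}H_r$, where \cite{AT,Lee2010}
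\begin{equation}
R_{ar}=-\frac{i}{2}P_r\int_0^{x_a}e^{-2iw_ay}\,dy=P_r\,\frac{e^{-2ix_aw_a}-1}{4w_a}\ .
\label{response}
\end{equation}
The projections $P_r=n^i\epsilon^{(r)}_{ij}n^j$, to be evaluated at $(u_a,\phi_a)$, are
\begin{equation}
\begin{array}{ll}
P_1=(1-2u)^2\ ,\qquad & P_2+iP_3=-4\sqrt{u(1-u)}\,(1-2u)\,e^{i\phi}\ ,\\
P_6=4u(1-u)\ , & P_4+iP_5=4u(1-u)\,e^{2i\phi}\ .
\end{array}
\end{equation}
Both the Earth term and the pulsar term are kept throughout.

\section{Sensitivity}
\label{sec:sens}

We take the noises of different pulsars to be Gaussian and independent. The measured amplitudes at frequency $f$ are then
\begin{equation}
d_a=\sum_r R_{ar}H_r+\sigma_a\xi_a\ ,\qquad \sigma_a=\sqrt{S_a(f)B}\ ,
\end{equation}
where $S_a$ is the one-sided spectrum of the relative frequency noise, $B$ is the inverse of the integration time, and the real and imaginary parts of the $\xi_a$ are independent standard normal variables. The squared SNR is $\sum_{rr'}H_r^*\Gamma_{rr'}H_{r'}$, with
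\begin{equation}
\Gamma_{rr'}=\sum_{a=1}^N\frac{R_{ar}^*R_{ar'}}{\sigma_a^2}=\sum_{a=1}^N P_rP_{r'}\,\frac{\sin^2(x_aw_a)}{4\sigma_a^2w_a^2}\ .
\label{gamma}
\end{equation}
The sensitivity to polarization $r$ is the amplitude $\eta_r=\Gamma_{rr}^{-1/2}$ that gives ${\rm SNR}=1$. When the six amplitudes are fitted together it becomes $[(\Gamma^{-1})_{rr}]^{1/2}$. Two combinations of the noise levels will appear,
\begin{equation}
W=\sum_a\sigma_a^{-1}\ ,\qquad I=\sum_a\sigma_a^{-2}\ .
\end{equation}

We write $\langle\cdot\rangle$ for the average over source directions and polarization axes at a fixed array, and $\A(\cdot)$ for the corresponding fraction of the sky. Under this average each pair $(u_a,\phi_a)$ is uniform on $[0,1]\times[0,2\pi)$. The traditional figure of merit is $\bar\eta_r=\langle\Gamma_{rr}\rangle^{-1/2}$. For $\mu=1$ and $x_a\gg1$ it is
\begin{equation}
\bar\eta_1\simeq\Big(\frac{\pi}{8}\sum_a\frac{x_a}{\sigma_a^2}\Big)^{-1/2}\ ,\qquad \bar\eta_4\simeq\sqrt{3/I}\ .
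\label{trad}
\end{equation}
At $10^{-7}$ Hz and $1$ kpc one has $x_a=6.47\times10^4$ and $\bar\eta_4/\bar\eta_1=276$, which is the enhancement of Ref.~\cite{AT}. By Jensen's inequality, however, $\bar\eta_r$ is only a lower bound on the mean sensitivity $\langle\eta_r\rangle$.

We study the limit in which (i) $N$ and a reference value $x$ tend to infinity, at any relative rate; (ii) the ratios $x_a/x$ and $\sigma_a/\sigma$, with $\sigma$ a reference noise level, stay between two positive constants; and (iii) $\nu M\to0$, where $M=\min(N,x)$. In this section the array is isotropic, meaning that the $\un_a$ are drawn independently and uniformly. The expectation over this draw is denoted by $\E$. The sign $\simeq$ means that the ratio of the two sides tends to one in probability, and $O_P$ denotes a bound in probability.

Our main result is
\begin{equation}
\langle\eta_1\rangle\simeq\frac{2}{\sqrt\pi}\int_0^\infty\exp\Big[-\sum_a\frac{g(x_a\tau/\sigma_a)}{x_a}\Big]d\tau\ ,\qquad
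g(z)=\int_0^\infty\Big[1-e^{-z^2\sin^2y/(4y^2)}\Big]dy\ .
\label{main}
\end{equation}
It is always of order $\sigma/\sqrt{NM}$. For $N/x\to\infty$ it reduces to the first expression in Eq.~(\ref{trad}). For $N/x\to0$, which is the case of present arrays over most of their band, it is independent of the distances, and we obtain the whole distribution over the sky:
\begin{equation}
\langle\eta_1\rangle\simeq\frac{2}{W}\ ,\qquad \A\Big(\eta_1\le\frac{\lambda}{W}\Big)\to{\rm erf}\Big(\frac{\lambda}{2\sqrt\pi}\Big)\ .
\label{law}
\end{equation}
With equal noises the mean is $2\sigma/N$, the median is $1.69\,\sigma/N$, and $\eta_1\le4.91\,\sigma/N$ on $95$ percent of the sky. The array also has no blind spots. If $N\le x$ and $\ln x=o(N)$, then with probability tending to one
\begin{equation}
\max_{\us}\eta_1\le C\sqrt{\ln x}\,/W\ .
\label{allsky}
\end{equation}
For the other polarizations we find, at any ratio $N/x$ and on all but a vanishing fraction of the sky,
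\begin{equation}
\eta_{2,3}\simeq\frac{1}{\sqrt{I\ln M}}\ ,\qquad \eta_{4,5}\simeq\sqrt{\frac3I}\ ,\qquad \eta_6\simeq\sqrt{\frac{3}{2I}}\ .
\label{others}
\end{equation}
In the same sense the joint fit costs nothing:
\begin{equation}
[(\Gamma^{-1})_{rr}]^{1/2}\simeq\eta_r\ ,\qquad r=1,\dots,6\ .
\label{joint}
\end{equation}

These laws have a simple physical origin. The longitudinal response grows like $1/u$ as a pulsar approaches the source, and it saturates only at $u\sim1/x$. The mean square comes from this saturated cap, which is usually empty when $N\ll x$. The nearest pulsars then have $u\sim1/N$, and hence responses of order $N$. The squared vector response grows like $1/u$, so every decade of $u$ between $1/M$ and $1$ contributes equally. The transverse responses are bounded. The three families of modes are therefore measured by different pulsars, which is why they can be separated.

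We now derive Eqs.~(\ref{main})--(\ref{joint}), setting $\sigma=1$. We will use the Riemann--Lebesgue lemma in the following form. If $F(v,\psi)$ is continuous, has period $\pi$ in $\psi$, and is bounded by an integrable function of $v$, then
\begin{equation}
\lim_{z\to\infty}\int_0^\infty F(v,zv)\,dv=\frac1\pi\int_0^\pi d\psi\int_0^\infty F(v,\psi)\,dv\ .
\label{RL}
\end{equation}
Dominated convergence gives $g(z)/z^2\to\pi/8$ as $z\to0$. For $z\to\infty$ we put $y=zv$ and use Eq.~(\ref{RL}) together with $\int_0^\infty(1-e^{-b^2/v^2})dv=\sqrt\pi\,b$. Here $b=|\sin\psi|/2$ has mean $1/\pi$, so $g(z)/z\to1/\sqrt\pi$. Since $g$ is continuous and positive, the quantity
\begin{equation}
g_a(\tau)\equiv\frac{g(x_a\tau/\sigma_a)}{x_a}=\int_0^\infty\Big[1-\exp\Big(-\frac{\tau^2\sin^2x_aw}{4\sigma_a^2w^2}\Big)\Big]dw
\end{equation}
lies between two constant multiples of $q(\tau)=\min(\tau,x\tau^2)$. The natural scale of $\tau$ is $\tau_0=(NM)^{-1/2}$, for which $q(\tau_0)=1/N$ and $q(t\tau_0)\ge t/N$ when $t\ge1$.

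The contribution of one pulsar is described by $G_a(\tau)=1-\E\exp(-\tau^2|R_{a1}|^2/\sigma_a^2)$. For $0<\delta<1/2$ it obeys
\begin{equation}
(1-2\delta)^4\Big[g_a-\frac{C\tau^2}{\delta}-C\nu\min(1,x^2\tau^2)\Big]\le G_a\le\frac{g_a}{\mu}\ .
\label{sandwich}
\end{equation}
The upper bound follows from $P_1\le1$ and $du=dw/\mu$. For the lower bound we keep only $u\le\delta$, where $P_1^2\ge(1-2\delta)^4$, and use $1-e^{-py}\ge p(1-e^{-y})$ for $0\le p\le1$. This range covers $\nu\le w\le\delta$, and the two subtracted terms bound the parts of $g_a$ with $w>\delta$ and $w<\nu$.

At $\tau=t\tau_0$ the subtracted terms, divided by $q(\tau)$, are at most $C(\tau+1/x)/\delta$ and $C\nu M\max(1,1/t)$. Both vanish in our limit. Letting $\delta\to0$ afterwards gives $G_a\simeq g_a=O(1/N)$, uniformly in $a$ and for $t$ in compact subsets of $(0,\infty)$. The sky average $\Lambda(t)=\langle\exp(-t^2\tau_0^2\Gamma_{11})\rangle$ therefore satisfies
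\begin{equation}
\E\Lambda(t)=\prod_a(1-G_a)=\exp\Big[-\sum_ag_a(t\tau_0)\Big]+o(1)\ .
\label{laplace}
\end{equation}

The same value is taken by a single typical array. To see this, fix two distinct source directions, and let $X_a$ and $X_a'$ be the two values of $t^2\tau_0^2|R_{a1}|^2/\sigma_a^2$. Any pulsar is at least half their separation away from one of the two directions, so $\min(X_a,X_a')=O(\tau_0^2)=o(1/N)$. Hence
\begin{equation}
\E\, e^{-X_a-X_a'}=1-2G_a+\E\big[(1-e^{-X_a})(1-e^{-X_a'})\big]=1-2G_a+o(1/N)\ .
\end{equation}
We multiply over $a$ and average over both directions. Bounded convergence gives $\E\Lambda^2=(\E\Lambda)^2+o(1)$, so the variance of $\Lambda(t)$ tends to zero.

We also need to control large values of $t$. Equation (\ref{sandwich}) with $\delta=1/4$ shows that $G_a\ge c\,q(\tau)$ for $\tau_0\le\tau\le\tau_1$, where $\tau_1$ is a small constant. Thus
\begin{equation}
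\prod_a[1-G_a(t\tau_0)]\le e^{-ct}\ ,\qquad 1\le t\le\tau_1/\tau_0\ .
\label{tail}
\end{equation}
For $\tau\ge\tau_1$ we have $1-G_a\le1-c$, because $G_a$ is increasing. We also have $1-G_a\le C\tau^{-1/4}$. Indeed, outside a set of $u$ of measure $C\tau^{-1/4}$ both $|1-2u|$ and $|\sin x_aw|$ exceed $\tau^{-1/4}$, and then $\tau^2|R_{a1}|^2\ge\tau^{1/2}/4$. Using the second bound for eight pulsars and the first for the rest, we find that the integral of $\E\Lambda$ over $t\ge\tau_1/\tau_0$ is at most $CN(1-c)^{N-8}\to0$.

Since $\exp[-\sum_ag_a(t\tau_0)]\le e^{-ct}$ for all $t\ge1$, these estimates show that
\begin{equation}
\E\int_0^\infty\Big|\Lambda(t)-\exp\Big[-\sum_ag_a(t\tau_0)\Big]\Big|\,dt\to0\ .
\end{equation}
The integral of the exponential lies between two positive constants, and the Gaussian integral gives $\langle\eta_1\rangle=(2\tau_0/\sqrt\pi)\int_0^\infty\Lambda\,dt$. This proves Eq.~(\ref{main}).

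If $N/x\to\infty$, then $x\tau_0\to0$ and the small-$z$ form of $g$ gives Eq.~(\ref{trad}). If $N/x\to0$, then $x\tau_0\to\infty$ and the large-$z$ form gives
\begin{equation}
\langle e^{-t^2\Gamma_{11}/W^2}\rangle\to e^{-t/\sqrt\pi}\ ,
\label{levy}
\end{equation}
together with the mean $2/W$. For a standard normal variable $Z$, the mean of $e^{-b^2/Z^2}$ is $e^{-\sqrt2\,b}$. By the continuity theorem for Laplace transforms, $\Gamma_{11}/W^2$ therefore tends to the L\'evy variable $1/(2\pi Z^2)$. Equivalently, $W\eta_1$ is distributed over the sky as $\sqrt{2\pi}\,|Z|$, which is Eq.~(\ref{law}).

To obtain Eq.~(\ref{allsky}) we have $\tau_0=1/N$, and we take $t=(14/c)\ln x$ and $\gamma=cN^2/(2t)$, with the constant $c$ of Eq.~(\ref{tail}). By Markov's inequality, the probability that $\Gamma_{11}\le\gamma$ in a given direction is at most $\exp(t^2\gamma/N^2-ct)=x^{-7}$. With probability $1-O(1/x)$ we then have $\Gamma_{11}>\gamma$ at all $O(x^6)$ points of a grid of spacing $x^{-3}$. The integral in Eq.~(\ref{response}) shows that the gradient of $R_{a1}$ with respect to $\us$ is at most $Cx^2$. Between any direction and the nearest grid point, $\sqrt{\Gamma_{11}}$ thus changes by at most $C\sqrt N/x\to0$, while $\gamma\to\infty$. Hence $\Gamma_{11}\ge\gamma/4$ everywhere, as claimed.

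For Eqs.~(\ref{others}) and (\ref{joint}) it suffices, by rotational invariance, to prove convergence in probability for a fixed wave. In the block $r,r'\in\{4,5,6\}$ the terms of Eq.~(\ref{gamma}) are bounded, since $w\ge\mu u$. The variances are $O(N)$. The means are $I\,{\rm diag}(1/3,1/3,2/3)+o(N)$, because $\sin^2x_aw$ averages to $1/2$ and the integral over $\phi$ removes the off-diagonal entries.

In the block $r,r'\in\{2,3\}$ the terms are bounded by $C\min(1/u,x^2u)$. The pulsars with $u<1/M$ contribute $O_P(N)$. If $M=x$, this is because their mean contribution is at most $CN$. If $M=N$, then with probability at least $1-\epsilon$ none of them has $u<\epsilon/N$, and the others contribute at most $CN\ln(1/\epsilon)$ in the mean. The contribution of the pulsars with $u\ge1/M$ has variance at most $CNM\le CN^2$, and mean
\begin{equation}
\delta_{rr'}\sum_a\frac{1}{\sigma_a^2}\int_{1/M}^1\frac{u(1-u)(1-2u)^2}{w^2}\,(1-\cos2x_aw)\,du=\delta_{rr'}\,I\,[\ln M+O(1)]\ .
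\label{vecmean}
\end{equation}
Here the fraction equals $1/u+O(1+\nu/u^2)$, and an integration by parts bounds the integral of $u^{-1}\cos2x_aw$ by $CM/x$. The block is therefore $\delta_{rr'}I\ln M+O_P(N)$, which completes Eq.~(\ref{others}).

It remains to compare different blocks. We divide the sky at $u=\ln M/M$ and $u=1/\ln M$ into an inner, a middle and an outer zone. The pulsars outside the inner zone contribute $O_P(NM/\ln M)$ to $\Gamma_{11}$, whose terms are at most $C/u^2$, whereas $1/\Gamma_{11}=O_P(1/NM)$ by Eq.~(\ref{main}). Those outside the middle zone contribute $O_P(N\ln\ln M)$ to $\Gamma_{22}$ and $\Gamma_{33}$. Those outside the outer zone contribute $O_P(N/\ln M)$ to $\Gamma_{44}$, $\Gamma_{55}$ and $\Gamma_{66}$. Each contribution is a vanishing fraction of the total. By the Cauchy--Schwarz inequality, the matrix $\Gamma_{rr'}/\sqrt{\Gamma_{rr}\Gamma_{r'r'}}$ tends to the identity. So does its inverse, and Eq.~(\ref{joint}) follows. The errors in the vector law and in Eq.~(\ref{joint}) are controlled only by inverse powers of $\ln M$, and they need not be small for present arrays.

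The $1/N$ behavior, on the other hand, can be certified at finite $N$. For $\mu=1$ and $h<\min_a\sigma_a$,
\begin{equation}
\E\,\A(\eta_1>h)\le\exp\Big\{-\sum_a\Big[\frac{h}{\pi\sigma_a}\Big(1-\frac{h}{\sigma_a}\Big)^2-\frac{\pi}{x_a}\Big]\Big\}\ .
\label{finite}
\end{equation}
To see this, put $U=(h/2\sigma_a)(1-h/\sigma_a)^2$. Pulsar $a$ alone ensures $\eta_1\le h$ if $|\sin x_au_a|\ge u_a/U$. In the $j$th interval of length $l=\pi/x_a$, with $jl\le U$, this condition holds on a fraction at least $(2/\pi)\arccos(jl/U)$. Comparing the sum over $j$ with an integral shows that it has probability at least $2U/\pi-l$. Independence of the pulsars then gives Eq.~(\ref{finite}).

We can now assess the resulting test of general relativity. With equal noises and $N\ll x$, the longitudinal advantage is $\bar\eta_4/\langle\eta_1\rangle\simeq\sqrt{3N}/2$. This leading-order value is $8.7$ for $N=100$ and $27$ for $N=1000$. At $10^{-7}$ Hz and $1$ kpc, Eq.~(\ref{finite}) with $h=2.4\,\sigma/N$ guarantees advantages above $7$ and $22$, respectively, on an expected sky fraction greater than one half. Suppose that a tensor wave of amplitude $H_T$ is detected with SNR $\rho_T=H_T/\bar\eta_4$. The ratio $|H_1|/H_T$ at which a longitudinal component reaches unit SNR then has mean
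\begin{equation}
\frac{\langle\eta_1\rangle}{H_T}\simeq\frac{2}{\sqrt{3N}\,\rho_T}\ .
\label{ratio}
\end{equation}
For $\rho_T=10$ this is $1.2$ percent with $100$ pulsars and $0.37$ percent with $1000$. If a fixed number of sources, at distinct frequencies and in independent directions, share the same ratio, their Laplace transforms (\ref{levy}) multiply. In Eq.~(\ref{ratio}), $\rho_T$ is then replaced by the plain sum of their SNRs, instead of the usual sum in quadrature.

Finally, Eq.~(\ref{law}) is much less affected by a graviton mass than Eq.~(\ref{trad}), whose saturation is known \cite{Zhou}. A mass of $10^{-23}$ eV gives $\nu=1.5\times10^{-4}$ at $10^{-7}$ Hz. Since $\langle|R_{a1}|^2\rangle\le1/(4\mu\nu)$, the mean-square advantage drops from $276$ to less than $75$. Equation (\ref{law}) requires only $N\nu\ll1$, and $N\nu=0.015$ for $100$ pulsars.

\section{Sensitivity Limits for Any Array}
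\label{sec:limits}

We now let the pulsars be placed in any way. For every $N$, and for all directions, distances and noise levels,
\begin{equation}
\A(\eta_1\le h)\le\frac{hW}{\mu}\ ,\qquad \langle\eta_1\rangle\ge\frac{3\mu}{4W}\ .
\label{universal}
\end{equation}
Under assumptions (i)--(iii) with $N/x\to0$, the second bound improves to
\begin{equation}
\langle\eta_1\rangle\ge\frac{3\pi}{8W}\,[1-o(1)]\ .
\label{sharper}
\end{equation}
An isotropic array is thus within a factor $16/(3\pi)<1.7$ of the best one. For $N/x\to\infty$ it is asymptotically optimal, because it attains the bound $\bar\eta_1$. Moreover, no array can improve any of the five values in Eq.~(\ref{others}) by a fixed factor, either in the mean or on all but a vanishing fraction of the sky.

The reason is that each pulsar serves its own small patch of the sky, and moving the pulsar does not enlarge the patch. To make this precise, write $\Gamma_{rr}=\sum_aX_a$, where now $X_a=|R_{ar}|^2/\sigma_a^2$. The distribution of each $X_a$ over the sky does not depend on $\un_a$. If $\eta_1\le h$, then $\sum_a\min(1,h^2X_a)\ge1$. Therefore
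\begin{equation}
\A(\eta_1\le h)\le\sum_a\frac1\mu\int_0^\infty\min\Big(1,\frac{h^2}{4\sigma_a^2w^2}\Big)dw=\frac{hW}{\mu}\ .
\end{equation}

For the means we choose $b>0$ and define
\begin{equation}
\varphi(X)=\left\{\begin{array}{ll} b^3X/2\ , & X\le b^{-2}\ ,\\ 3b/2-X^{-1/2}\ ,\quad & X>b^{-2}\ .\end{array}\right.
\end{equation}
This function is increasing and concave with $\varphi(0)=0$, so $\varphi(\sum_aX_a)\le\sum_a\varphi(X_a)$. The convex function $X^{-1/2}$ lies above its tangent at $b^{-2}$, so $\min(X^{-1/2},3b/2)\ge3b/2-\varphi(X)$. It follows that
\begin{equation}
\langle\min(\eta_r,3b/2)\rangle\ge\frac{3b}{2}-\sum_a\langle\varphi(X_a)\rangle\ .
\label{dual}
\end{equation}

For $r=1$ we use $\int_0^\infty\varphi(v^{-2})dv=3b^2/2$ to obtain
\begin{equation}
\langle\varphi(X_a)\rangle\le\frac1\mu\int_0^\infty\varphi\Big(\frac{\sin^2x_aw}{4\sigma_a^2w^2}\Big)dw\le\frac{3b^2}{4\mu\sigma_a}\ .
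\label{phi}
\end{equation}
The choice $b=\mu/W$ completes Eq.~(\ref{universal}). When $N/x\to0$ we take $b=\pi/(2W)$ and substitute $2\sigma_aw=bv$ in the integral. Equation (\ref{RL}) applies with $z=x_ab/(2\sigma_a)\to\infty$, and it multiplies the last member of Eq.~(\ref{phi}) by the mean of $|\sin\psi|$, which is $2/\pi$. The right-hand side of Eq.~(\ref{dual}) is then at least $3b/2-[1+o(1)]\,3b^2W/(2\pi)$, and this is Eq.~(\ref{sharper}).

For the other polarizations we take $b$ equal to the value in Eq.~(\ref{others}). For $r=4,5,6$, the bound $\varphi\le b^3X/2$ gives $\sum_a\langle\varphi(X_a)\rangle\le[1+o(1)]\,b/2$. For $r=2,3$ we use $\varphi\le3b/2$ where $u<1/(N\ln M)$, which contributes at most $3b/(2\ln M)$ to the sum. Elsewhere we use $\varphi\le b^3X/2$. By Eq.~(\ref{vecmean}) and the estimates preceding it, this contributes at most $b^3I[\ln M+O(\ln\ln M)]/2$, so the sum is again at most $[1+o(1)]\,b/2$. In all five cases $\langle\min(\eta_r,3b/2)\rangle\ge[1-o(1)]\,b$, which proves the claim.

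For equal noises and $\mu=1$, Eq.~(\ref{universal}) confines an advantage of $276$ over the tensor sensitivity $\sigma\sqrt{3/N}$ to a sky fraction of at most $\sqrt{3N}/276$. This is $0.63$ percent for one pulsar and $6.3$ percent for $100$. Covering half of the sky requires more than $6000$ pulsars, wherever they are placed.

\section{Sensitivity of a Blind Search}
\label{sec:blind}

A matched filter requires the source direction and the phases $x_aw_a$, and pulsar distances are rarely known well enough to fix these phases. We now show that the $1/N$ law can be reached without either, at the cost of a factor $\sqrt{2\ln N}$. Let
\begin{equation}
d_a=R_{a1}H_1+\zeta_a+\sigma_a\xi_a\ ,\qquad|\zeta_a|\le\beta\sigma_a\ ,
\end{equation}
where only the bound $\beta$ on the $\zeta_a$ is known. They may include clock and ephemeris errors. They may also include a tensor wave from any direction, whose response is at most $(2/\mu)(|H_4|^2+|H_5|^2)^{1/2}$ by Eq.~(\ref{response}).

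Let ${\cal S}_a$ consist of the $K$ pulsars nearest on the sky to pulsar $a$, itself included. We announce a detection when
\begin{equation}
\max_a\Big(\sum_{a'\in{\cal S}_a}\frac{|d_{a'}|^2}{\sigma_{a'}^2}\Big)^{1/2}>\sqrt{2\ln(N/\alpha)}+\sqrt K\,(\sqrt2+\beta)\ .
\label{test}
\end{equation}
The norm of a standard normal vector in $2K$ dimensions exceeds $\sqrt{2K}+t$ with probability at most $e^{-t^2/2}$ \cite{BLM}. By the triangle inequality and a union bound over $a$, the false-alarm probability is at most $\alpha$ for every array and every $N$.

Consider any sequence of arrays with $N\to\infty$, $\mu\ge1/2$ and noise levels as in (ii). The directions and distances are arbitrary. Let $K\to\infty$ and $\alpha\to0$ so slowly that $K(1+\beta^2)$ and $\ln(1/\alpha)$ are $o(\ln N)$. This leaves room for a tensor wave with SNR as large as $o(\sqrt{N\ln N})$. Fix $\lambda>0$ and $0<\epsilon<1$, take $|H_1|=\lambda\sqrt{2\ln N}/W$, and let $\rho=|H_1|/\eta_1$ be the longitudinal SNR. We define two regions of the sky,
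\begin{equation}
\Omega_+=\{\rho^2\ge2(1+\epsilon)\ln N\}\ ,\qquad\Omega_-=\{\rho^2\le2(1-\epsilon)\ln N\}\ .
\end{equation}
For a source in a random direction, the probability that it lies in $\Omega_+$ and is missed by the test (\ref{test}) tends to zero. Conversely, for any test whose false-alarm probability tends to zero, the probability that the source lies in $\Omega_-$ and is detected tends to zero. The converse concerns the case $\zeta_a=0$, and it holds even if the test is given $H_1$ and all the distances. For an isotropic array with $N/x\to0$, under (i)--(iii), Eq.~(\ref{law}) then shows that the optimal detection probability is
\begin{equation}
P_{\rm det}\simeq{\rm erf}\Big(\frac{|H_1|\,W}{\sqrt{8\pi\ln N}}\Big)\ ,
\label{pdet}
\end{equation}
and that the test (\ref{test}) attains it.

Both statements rest on the concentration of the signal near the source. Consider the cap $u\le J/N$, of angular radius $\theta_J$. Since $|R_{a1}|\le1/u_a$, the part $\rho_{\rm out}^2$ of $\rho^2$ due to pulsars outside the cap satisfies
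\begin{equation}
\langle\rho_{\rm out}^2\rangle\le|H_1|^2\,I\,N/J\le C\,(\ln N)/J\ .
\label{out}
\end{equation}

For the first statement we take $J=\sqrt K$. The number of pulsars within $3\theta_J$ of the source has sky average at most $9J$. By Markov's inequality, on all but a vanishing fraction of the sky this number is at most $K$ and $\rho_{\rm out}^2\le(\ln N)/\sqrt J$. For such a source in $\Omega_+$, the cap contains some pulsar $a$. At most $K$ pulsars lie within $2\theta_J$ of $a$, so all of them belong to ${\cal S}_a$, and they include every pulsar in the cap. The left-hand side of Eq.~(\ref{test}) is then at least
\begin{equation}
\sqrt{[2+2\epsilon-o(1)]\ln N}-\beta\sqrt K-O_P(\sqrt K)\ .
\end{equation}
With probability tending to one this exceeds the threshold, which is $[1+o(1)]\sqrt{2\ln N}$.

For the converse we take $J=\ln^2N$ and delete the signal outside the cap. This changes the probability of any event by at most $\rho_{\rm out}/\sqrt{2\pi}$, whose sky average tends to zero by Eq.~(\ref{out}). Let $\ell$ be the likelihood ratio of the remaining signal against pure noise for $\us\in\Omega_-$, and let $\ell=0$ elsewhere. Let $\ell'=\ell$ if $\ell\le N^{1-\epsilon/2}$, and $\ell'=0$ otherwise. We write $\E_0$ for the mean under pure noise.

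When the signal is present, $\ln\ell$ is normal with mean at most $(1-\epsilon)\ln N$ and variance at most $2\ln N$. The probability that it exceeds $(1-\epsilon/2)\ln N$ equals $\E_0(\ell-\ell')$, and by Chebyshev's inequality it is at most $8/(\epsilon^2\ln N)$. Under pure noise, the values of $\ell'$ for two sources are independent if their caps are disjoint. The caps meet for a fraction at most $4J/N$ of all pairs of directions, and the covariance is then at most $N^{1-\epsilon/2}$. The variance of $\langle\ell'\rangle$ is therefore at most $4JN^{-\epsilon/2}\to0$. Since $\E_0\langle\ell\rangle=\A(\Omega_-)$, we conclude that
\begin{equation}
\E_0\,|\langle\ell\rangle-\A(\Omega_-)|\to0\ .
\end{equation}
Let $\chi$ be the indicator of a detection by an arbitrary test. The probability that the source lies in $\Omega_-$ and is detected is $\E_0[\chi\langle\ell\rangle]+o(1)\le\E_0\chi+o(1)$. As $\E_0\chi$ is the false-alarm probability, this proves the converse.

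\section{Conclusion}
\label{sec:concl}

We have shown that the sensitivity of a pulsar timing array to a scalar-longitudinal wave improves in inverse proportion to the number of pulsars, until that number approaches $2\pi fL$. In this regime the inverse noise levels add linearly, and the sensitivity has a half-normal distribution over the sky. The mean-square enhancement of Ref.~\cite{AT} is the limit reached by larger arrays. The vector sensitivity gains a factor $\sqrt{\ln N}$, and asymptotically all six amplitudes can be measured together without loss. These rates cannot be improved by any placement of the pulsars. The longitudinal one is reached, up to an unavoidable factor $\sqrt{2\ln N}$, by an all-sky search that needs no pulsar distances.

We have not determined the best longitudinal constant over all arrays, which lies between $3\pi/8$ and $2$. Our constants also refer to plane sinusoidal waves. A binary whose frequency drifts appreciably over the delays $2L_au_a$ has a different pulsar term, and it requires a separate calculation.

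\end{document}
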